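\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\tilde}{\widetilde}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Identifiability of nonparametric translation hidden Markov models beyond light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Markov chain on $\R^d$ is observed with additive independent noise of unknown distribution. This model is known to be identifiable when the chain has tails lighter than Gaussian and its conditional Laplace transforms have no common complex zero. It is shown that both assumptions can be removed, in any dimension, for signals which are bounded from below and have an atom or a power law density at the corner of their support, provided that the transitions distinguish this corner from the other states. No moment is needed and the noise remains arbitrary. For real valued signals, identifiability is also proved for every finite growth order of the Laplace transform, under a local completeness assumption. Counterexamples show that, for complete kernels, the resulting ranges of orders are exact: all finite orders in dimension one, and orders smaller than two in higher dimension.
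\end{abstract}

\section{Introduction}
This paper studies the translation hidden Markov model
\begin{equation}\label{eq:model}
Y_i=X_i+\varepsilon_i,\qquad i\geq 1,
\end{equation}
in which $(X_i)_{i\geq1}$ is a stationary Markov chain on $\R^d$, and the $\varepsilon_i$ are independent and identically distributed (i.i.d.) and independent of the chain. Nothing is assumed about the noise. The objective is to recover the law of the chain and that of the noise from the law of the observations, when the hidden variables do not have light tails. Durations, volatilities and counts are common examples of latent quantities whose stationary distribution may decay only polynomially.

For finite state spaces, identifiability was obtained in \cite{GR16}. General state spaces were treated by Gassiat, Le Corff and Leh\'ericy \cite{GLL20}. Their main theorem asks that the Laplace transform of $X_1$ have growth order $\rho<2$, and that a dependency assumption on its complex zeros hold, recalled below as H1. It was extended to multivariate signals in \cite{GLL22}, and to $\rho<3$ in \cite{H21} for signals with no Gaussian component in any direction. A second theorem of \cite{GLL20} covers $\rho<3$ when $d=1$, but it does not hold as stated, see Section~\ref{sec:real}. For repeated measurements of a single variable, any finite $\rho$ is allowed \cite{CGL24}. In all these results for general state spaces, the signal has exponential moments of every order.

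Another line of work uses three measurements and the completeness of conditional distributions \cite{HS08,HS12,W15}. It involves densities and injectivity conditions which, in model \eqref{eq:model}, restrict the zeros of the characteristic function of the noise. Information on the support of the signal has also been used to identify the variance of a Gaussian noise \cite{SVB10}.

In this paper, the Markov property is used as a substitute for the tail assumption. Theorem~\ref{th:corner} establishes identifiability in any dimension for signals bounded from below with a regular corner, without any moment assumption and without H1. It applies for instance to nonreversible chains with Pareto tails and infinite mean, even when the characteristic function of the noise has compact support. To our knowledge, no earlier result covers this situation. Theorem~\ref{th:real} establishes identifiability of real valued signals over the whole range $\rho<\infty$, Gaussian and smoother distributions included, when H1 is strengthened to local completeness.

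These theorems do not contain the main theorem of \cite{GLL20}: they exchange its tail assumption for other assumptions. One would prefer a statement in which a strong enough form of completeness gives identifiability for all tails. Theorem~\ref{th:counter} shows that injectivity of both the forward and the backward transition operators does not achieve this. For such chains, the condition $\rho<2$ of \cite{GLL20} is exact when $d\geq2$, and the condition $\rho<\infty$ of Theorem~\ref{th:real} is exact when $d=1$.

The paper is organized as follows. The identifiability theorems are stated and commented in Section~\ref{sec:ident}, and the counterexamples in Section~\ref{sec:counter}. Section~\ref{sec:discussion} lists the questions left open. The proofs are given in the appendices.

\section{Identifiability Theorems}\label{sec:ident}
All transition kernels $K$ are assumed to have a unique stationary distribution $\mu_K$. Write $R_K$ for the law of $(X_1,X_2)$, $K^*$ for the kernel of the time reversed chain, and $\po_{K,P}$ for the law of $(Y_i)_{i\geq1}$ when the noise has law $P$. We say that \emph{$R_K=R_{\tilde K}$ and $P=\tilde P$ up to translation} if, for some $v\in\R^d$, $R_{\tilde K}$ is the law of $(X_1-v,X_2-v)$ and $\tilde P$ is the law of $\varepsilon_1+v$. Let $\M_\rho$ be the set of probability measures $\mu$ such that $\int e^{u^Tx}\mu(\rmd x)\leq A\exp(B\|u\|^\rho)$ for some $A,B$ and all $u\in\R^d$. The dependency assumption of \cite{GLL20} is the following.
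\begin{itemize}
\item[\textbf{H1}] For every $z\in\C^d$, at least one of $\E[e^{z^TX_2}|X_1]$ and $\E[e^{z^TX_1}|X_2]$ is not the null random variable.
\end{itemize}
Theorem 1 of \cite{GLL20} states that $\po_{K,P}=\po_{\tilde K,\tilde P}$ implies equality up to translation if both chains satisfy H1 and have their stationary distribution in $\M_\rho$ for some $\rho<2$.

\subsection{Signals Bounded from Below}
Let $\X$ be the support of $\mu_K$ and let $\R_+=[0,\infty)$. Write $|x|=\sum_j|x_j|$ and $\Delta_r=\{x\in\R_+^d:|x|<r\}$.
\begin{itemize}
\item[\textbf{H2}] There exists $x_0\in\X$, called the corner, such that $\X\subset x_0+\R_+^d$. The kernels $K$ and $K^*$ have versions on $\X$ which are weakly continuous on $\X\setminus\{x_0\}$ and satisfy, for all $x\in\X\setminus\{x_0\}$,
\[
K(x,\cdot)\neq K(x_0,\cdot)\quad\text{and}\quad K^*(x,\cdot)\neq K^*(x_0,\cdot).
\]
\end{itemize}
The corner is unknown. The next assumption only concerns a neighborhood of $x_0$, and is written in coordinates where $x_0=0$. For $s\in\R_+^d$, let
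\[
g_s(x)=\int e^{-s^Ty}K(x,\rmd y),\qquad f_s(x)=\int e^{-s^Ty}K^*(x,\rmd y),
\]
and let $\G$ and $\F$ be the real vector spaces spanned by the $g_s$ and by the $f_s$. Say that $\G$ \emph{has order} $k\geq0$ if, as $x\to0$ in $\X\setminus\{0\}$, every $g\in\G$ satisfies $g(x)-g(0)=O(|x|^k)$ and some $g\in\G$ satisfies $g(x)-g(0)\geq|x|^k$. The same definition applies to $\F$. For $\alpha\in(0,\infty)^d$, let $\gamma_\alpha$ be the measure on $\R_+^d$ with density $\prod_jx_j^{\alpha_j-1}/\Gamma(\alpha_j)$.
\begin{itemize}
\item[\textbf{H3}] $\G$ has some order $k$, $\F$ has some order $l$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\mu_K(\{0\})>0$.
\item For some $r>0$ and some $\alpha$, $\mu_K=m\gamma_\alpha$ on $\Delta_r$ with $m(0)>0$, and the functions $m$, $f_s$, $g_s$ coincide on $\Delta_r$ with $C^\infty$ functions on $\R^d$.
\end{enumerate}
\end{itemize}

\begin{theo}\label{th:corner}
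Let $d\geq1$, and let $K$ and $\tilde K$ satisfy H2 and H3. Then, for any noise distributions $P$ and $\tilde P$, $\po_{K,P}=\po_{\tilde K,\tilde P}$ implies that $R_K=R_{\tilde K}$ and $P=\tilde P$ up to translation.
\end{theo}
The two chains may have different corners, orders and exponents, and may fall under different cases of H3. Only the law of $(Y_1,Y_2,Y_3)$ is used. The proof is in Appendix~\ref{app:corner}.

\bigskip\noindent\emph{Comments on the assumptions.}
\begin{enumerate}[i)]
\item Away from the corner, the support, the smoothness and the tails of $\mu_K$ are arbitrary. There is no completeness or reversibility assumption, and $K$ may have rank two.

\item H3 is automatic when the corner is isolated in $\X$. Thus Theorem~\ref{th:corner} covers every chain on $\mathbb{N}^d$ which charges $0$ and for which the row of $0$ differs from all other rows, in $K$ and in $K^*$. In case (b), $\G$ has order $1$ as soon as the gradients $\nabla g_s(0)$ span $\R^d$. If moreover $d=1$, it has an order as soon as some $g_s$ has a nonzero derivative, of any positive order, at $0$.

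\item Consider $X_{i+1}=\sigma(X_i)\xi_{i+1}$, where the $\xi_i$ are i.i.d.\ with a Gamma$(\alpha,1)$ law, as in the duration models of \cite{ER98}. Assume that $\sigma$ is continuous on $\R_+$, analytic at $0$, bounded from below by a positive constant, and that $\sigma(x)\neq\sigma(0)$ for $x>0$. Then
\[
g_s(x)=(1+s\sigma(x))^{-\alpha},\qquad K^*(y,\rmd x)\propto\sigma(x)^{-\alpha}e^{-y/\sigma(x)}\mu_K(\rmd x),
\]
and $m(y)$ is the total mass of the last measure. The $K^*(y,\cdot)$ are distinct members of an exponential family, and $m$, $f_s$, $g_s$ are analytic at $0$. Hence H2 and H3 hold. If $\sigma(x)=a+bx$ with $a,b>0$ and $\E\log(b\xi_1)<0$, then $\mu_K$ has a Pareto tail, whose index may be arbitrarily small \cite{G91}.

\item H1 may fail. On $\{0,\dots,4\}$, let $K(x,y)=(1+\cos(4\pi x/5)\cos(4\pi y/5))/5$. Then H2 and H3 hold, while H1 fails at $z=2i\pi/5$.

\item Neither of the two inequalities in H2 can be dropped. Let $\mu$ be the Gamma$(2,1)$ law, let $g$ and $f$ be the functions $e^{-x}$ and $\sin(2\pi x)/2$ centered under $\mu$, and let $K(x,\rmd y)=(1+g(x)f(y))\mu(\rmd y)$. Add i.i.d.\ Bernoulli$(1/2)$ variables to the chain to obtain $(\tilde X_i)$. Since $f$ is $1$-periodic, $(\tilde X_i)$ is a Markov chain with a kernel of the same form, $g$ being replaced by $\E[g(X_1)|\tilde X_1=\cdot\,]$. Both chains satisfy all the assumptions except the inequality on $K^*$. Time reversal gives the other example. Finally, H3 cannot be dropped, by Theorem~\ref{th:counter}(iii).
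\end{enumerate}

\subsection{Real Valued Signals}\label{sec:real}
The following assumption is a local form of completeness.
\begin{itemize}
\item[\textbf{H4}] There exists a Borel set $B$ with $\mu_K(B)>0$ such that one of the following holds. Either every $\varphi\in L^2(\mu_K)$ with $\E[\varphi(X_2)|X_1]=0$ vanishes $\mu_K$-almost everywhere on $B$, or every $\varphi\in L^2(\mu_K)$ with $\E[\varphi(X_1)|X_2]=0$ does.
\end{itemize}

\begin{theo}[case $d=1$]\label{th:real}
Let $K$ and $\tilde K$ be kernels on $\R$ which satisfy H4, with $\mu_K,\mu_{\tilde K}\in\M_\rho$ for some $\rho<\infty$. Then, for any noise distributions $P$ and $\tilde P$, $\po_{K,P}=\po_{\tilde K,\tilde P}$ implies that $R_K=R_{\tilde K}$ and $P=\tilde P$ up to translation.
\end{theo}
The proof is in Appendix~\ref{app:real}.

\bigskip\noindent\emph{Comments on the assumptions.}
\begin{enumerate}[i)]
\item H4 holds if $K$ or $K^*$ is injective on $L^2(\mu_K)$. It implies H1, since exponentials do not vanish. Gaussian components, which are excluded in \cite{H21}, are allowed.

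\item Let $X_{i+1}=u(X_i)+\eta_{i+1}$, where $|u(x)|\leq a|x|+b$ with $a<1$, and the $\eta_i$ are i.i.d.\ with law in $\M_\rho$, $\rho\geq1$. Then $\mu_K\in\M_\rho$. If $u$ is injective, H4 holds, because $\E[\varphi(X_1)|X_2]=0$ gives $\E[\varphi(X_1)e^{itu(X_1)}]=0$ for all $t$. If $\eta_1$ is Gaussian and nondegenerate, H4 holds for every continuous nonconstant $u$, because $w\mapsto\E[\varphi(w+\eta_1)]$ is entire.

\item H4 cannot be replaced by H1, contrary to what is stated for $\rho<3$ in \cite[Theorem~2 and Lemma~1]{GLL20}. Let $\mu$ have a density proportional to $e^{x^2/2}$ on $[0,2)$. Let $f$ and $g$ be the integer part and the fractional part, centered under $\mu$, and let $K(x,\rmd y)=(1+g(x)f(y)/2)\mu(\rmd y)$. Add i.i.d.\ standard Gaussian variables to the chain to obtain $(\tilde X_i)$. Given $\tilde X_1=y$, the density of $X_1$ is proportional to $e^{xy}$ on $[0,2)$, so that $f(X_1)$ and $g(X_1)$ are conditionally independent. Expanding the joint density shows that $(\tilde X_i)$ is a Markov chain with a kernel of the same form, $f$ and $g$ being replaced by their conditional expectations.

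Both chains have densities, have order at most $2$, and are not i.i.d. They also satisfy H1. Indeed, $\E[e^{zX_2}|X_1]=0$ would give $I(z)=I(z+1)=0$, where $I(z)=\int_0^1e^{v^2/2+zv}\rmd v$. A positive, smooth, strictly monotone function on $[0,1]$ has a Fourier transform without real zeros, as an integration by parts shows. Hence all the zeros of $I$ lie in the strip $-1<\Re z<0$. Adding Gaussian noise only multiplies the joint Laplace transform by a factor without zeros.
\end{enumerate}

\bigskip\noindent\emph{Outline of the proofs.}
As in \cite{GR16,GLL20}, the characteristic function of the noise is eliminated near the origin, and the resulting identity is continued analytically. As in \cite{HS08}, three observations are used. Write $\mu=\mu_K$ and $\tilde\mu=\mu_{\tilde K}$. By the Markov property, the identity takes the form
\begin{equation}\label{eq:main}
(fg\,\mu)*\tilde\mu=(\tilde f\tilde g\,\tilde\mu)*\mu,
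\end{equation}
where $f,\tilde f$ are conditional expectations of a function of the previous state and $g,\tilde g$ are conditional expectations of a function of the next state. The product structure on both sides is the information which is not available from two observations.
\begin{enumerate}[i)]
\item For Theorem~\ref{th:corner}, equation \eqref{eq:main} is turned into a homogeneous linear Volterra equation for $\nu=\tilde\mu-c\mu$, where $c$ is a constant. This equation is singular at the corner, where H3 shows that $\nu$ vanishes. Elsewhere it is regular by H2, and the vanishing of $\nu$ propagates.
\item For Theorem~\ref{th:real}, the comparison of zeros of \cite{GLL20} shows that the two Laplace transforms differ by the exponential of a polynomial. If its degree is at least $2$, then, after an exponential tilt, one marginal is the convolution of the other with an entire kernel. By H4, this convolution cannot preserve the product structure.
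\end{enumerate}

\section{Non Identifiability}\label{sec:counter}
The following theorem shows that the assumptions on the marginal distribution cannot be replaced by completeness.

\begin{theo}\label{th:counter}
In each of the three settings below, there exist $K,\tilde K,P,\tilde P$ with $\po_{K,P}=\po_{\tilde K,\tilde P}$, such that $\mu_K$ and $\mu_{\tilde K}$ are not translates of each other. The kernel $K$ has a jointly continuous density with respect to $\mu_K$ with values in $[1/2,3/2]$, both $K$ and $K^*$ are injective on $L^2(\mu_K)$, and the same holds for $\tilde K$.
\begin{enumerate}[(i)]
\item $d\geq2$ is given, and $\mu_K$ and $\mu_{\tilde K}$ are Gaussian.
\item $d=1$, a function $\psi:\R_+\to\R_+$ such that $\psi(t)/t^\rho\to\infty$ for every $\rho$ is given, and the Laplace transforms of $\mu_K$ and $\mu_{\tilde K}$ are $O(e^{\psi(|u|)})$ on $\R$.
\item $d=1$, $\mu_K$ and $\mu_{\tilde K}$ have support $\R_+$ and an exponential moment, and both chains satisfy H2.
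\end{enumerate}
\end{theo}
The proof, given in Appendix~\ref{app:counter}, follows the convex integration method of Nash \cite{N54}. The error in \eqref{eq:main} is absorbed by adding fast oscillations to $\tilde f$ and $\tilde g$, whose product has the required average and whose effect on the other chain is negligible. The two chains then exchange roles. This requires the ratio of the two characteristic functions to be very small at some high frequencies and very large at others. The exponential of a polynomial can do this in two variables but not in one, which explains the role of the dimension.

\section{Discussion}\label{sec:discussion}
The light tail assumption is not needed for Markov signals with a regular corner. For complete kernels, the range of growth orders which ensures identifiability is now known in every dimension. Theorem~\ref{th:corner} is not a full characterization. It leaves open the smooth kernels whose stationary density vanishes to infinite order at the corner, such as a log-normal density, since the kernels of Theorem~\ref{th:counter}(iii) are only shown to be continuous. It also leaves open the supports with a smooth boundary when $d\geq2$. Estimation is not addressed here. The proof of Theorem~\ref{th:corner} relies on continuation from the boundary of a half-plane, and a quantitative version of it would be needed to obtain rates.

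\begin{thebibliography}{99}
\bibitem{CGL24} J. Capitao-Miniconi, \'E. Gassiat and L. Leh\'ericy. Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014, 2024.
\bibitem{ER98} R. F. Engle and J. R. Russell. Autoregressive conditional duration: a new model for irregularly spaced transaction data. \emph{Econometrica}, 66:1127--1162, 1998.
\bibitem{GLL20} \'E. Gassiat, S. Le Corff and L. Leh\'ericy. Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space. \emph{J. Mach. Learn. Res.}, 21:1--40, 2020. arXiv:1902.01070.
\bibitem{GLL22} \'E. Gassiat, S. Le Corff and L. Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.}, 50:303--323, 2022.
\bibitem{GR16} \'E. Gassiat and J. Rousseau. Nonparametric finite translation hidden Markov models and extensions. \emph{Bernoulli}, 22:193--212, 2016.
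\bibitem{G91} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.
\bibitem{H21} H. H\"alv\"a, S. Le Corff, L. Leh\'ericy, J. So, Y. Zhu, \'E. Gassiat and A. Hyv\"arinen. Disentangling identifiable features from noisy data with structured nonlinear ICA. \emph{NeurIPS}, 2021.
\bibitem{HS08} Y. Hu and S. M. Schennach. Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica}, 76:195--216, 2008.
\bibitem{HS12} Y. Hu and M. Shum. Nonparametric identification of dynamic models with unobserved state variables. \emph{J. Econometrics}, 171:32--44, 2012.
\bibitem{N54} J. Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.
\bibitem{SVB10} M. Schwarz and S. Van Bellegem. Consistent density deconvolution under partially known error distribution. \emph{Statist. Probab. Lett.}, 80:236--241, 2010.
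\bibitem{W15} D. Wilhelm. Identification and estimation of nonparametric panel data regressions with measurement error. cemmap working paper, 2015.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:corner}}\label{app:corner}
Translate each chain so that its corner is $0$, and translate each noise in the opposite direction. Objects attached to $\tilde K$ carry a tilde. All measures in this section are locally finite, possibly signed, and carried by the orthant. If $\sigma$ vanishes on $\Delta_a$ and $\sigma'$ vanishes on $\Delta_b$, then $\sigma*\sigma'$ vanishes on $\Delta_{a+b}$. Here $a=0$ is allowed, with $\Delta_0=\emptyset$.

\subsection{The identifying equation}
A finite measure on an orthant whose Fourier transform vanishes on a nonempty open set is null. This follows, one variable at a time, from the fact that a function which is holomorphic in a half-plane, continuous up to the boundary and null on a boundary interval is null.

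Let $\Lambda(s_1,s_2,s_3)=\E\exp(-\sum_{i=1}^3s_i^TX_i)$ and $L(s)=\Lambda(s,0,0)$. The characteristic functions of $P$ and $\tilde P$ do not vanish near $0$. Eliminating them from the equalities between the laws of $Y_1$ and of $(Y_1,Y_2,Y_3)$ gives
\begin{equation}\label{eq:laplace}
\Lambda(s_1,s_2,s_3)\prod_{i=1}^3\tilde L(s_i)=\tilde\Lambda(s_1,s_2,s_3)\prod_{i=1}^3L(s_i)
\end{equation}
for small purely imaginary arguments. Both sides are transforms of finite measures on $\R_+^{3d}$, so \eqref{eq:laplace} holds for all $s_i\in\R_+^d$. By the Markov property,
\[
\Lambda(s_1,s_2,s_3)=\int f_{s_1}(x)\,e^{-s_2^Tx}\,g_{s_3}(x)\,\mu(\rmd x).
\]
Let $\mathsf F$ be the real span of the pairs $(f_s/L(s),\tilde f_s/\tilde L(s))$, and $\mathsf G$ that of the pairs $(g_s/L(s),\tilde g_s/\tilde L(s))$. Both contain $(1,1)$. Every element of $\F$ or of $\tilde\F$ belongs to a pair of $\mathsf F$, and likewise for $\mathsf G$. By \eqref{eq:laplace}, equation \eqref{eq:main} holds for all $(f,\tilde f)\in\mathsf F$ and $(g,\tilde g)\in\mathsf G$.

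Let $\E_\lambda$ and $\po_\lambda$ refer to the probability measure proportional to $e^{-\lambda|x|}\mu(\rmd x)$. Then \eqref{eq:main} gives $\E_\lambda[fg]=\tilde\E_\lambda[\tilde f\tilde g]$. Letting $\lambda\to\infty$ shows that $f(0)=\tilde f(0)$ and $g(0)=\tilde g(0)$. Let $\mathsf F_0$ and $\mathsf G_0$ be the subspaces of pairs which vanish at $0$.

\subsection{Comparison of the two corners}
Set $|x|^0=\mathbf 1_{x\neq0}$. Assume that $\tilde K$ is in case (b), so that $\tilde\E_\lambda|x|^q\asymp\lambda^{-q}$ for $q>0$. Its orders $\tilde k,\tilde l$ are positive integers, by smoothness. For both chains, the complement of a neighborhood of $0$ contributes $O(e^{-c\lambda})$ to the expectations below. Apply $\E_\lambda[g]=\tilde\E_\lambda[\tilde g]$ first to a pair of $\mathsf G_0$ with $g\geq|x|^k$ near $0$, then to a pair with $\tilde g\geq|x|^{\tilde k}$ near $0$. Proceed similarly for $\mathsf F_0$ and for products. This gives
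\[
\E_\lambda|x|^k\asymp\lambda^{-\tilde k},\qquad \E_\lambda|x|^l\asymp\lambda^{-\tilde l},\qquad \E_\lambda|x|^{k+l}=O(\lambda^{-\tilde k-\tilde l}).
\]
Chebyshev's association inequality, applied conditionally on $x\neq0$, yields
\[
\E_\lambda|x|^k\;\E_\lambda|x|^l\leq\po_\lambda(x\neq0)\,\E_\lambda|x|^{k+l}.
\]
If $K$ were in case (a), then $\po_\lambda(x\neq0)\to0$, a contradiction. So $K$ is in case (b), and $k=\tilde k$, $l=\tilde l$.

By symmetry, the two chains are always in the same case. If it is case (a), exchange them if necessary so that $\tilde l\leq l$, and write $l$ for $\tilde l$ from now on. In both cases, there exist $(f,\tilde f)\in\mathsf F_0$ and $(g,\tilde g)\in\mathsf G_0$ such that, near $0$,
\begin{equation}\label{eq:orders}
\tilde f\asymp|x|^l\ \text{ on }\tilde\X,\qquad g\asymp|x|^k\ \text{ and }\ f=O(|x|^l)\ \text{ on }\X.
\end{equation}

\subsection{A Volterra equation}
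Let $D=\partial_1\cdots\partial_d$, fix an integer $n>\max_j\alpha_j$, and identify $n$ with $(n,\dots,n)$. Since $\gamma_{n-\alpha}*\gamma_\alpha=\gamma_n$ and $D^n\gamma_n=\delta_0$, any $\sigma$ such that $\sigma*\gamma_\alpha$ vanishes on $\Delta_t$ vanishes on $\Delta_t$.

\begin{lem}\label{lem:division}
Let $u\in C^\infty(\R^d)$ satisfy $u=O(|x|^q)$ at $0$, for an integer $q\geq0$. There exists a measure $\pi$ such that $u\gamma_\alpha=\gamma_\alpha*\pi$, $\pi(\{0\})=u(0)$ and $|\pi|(\Delta_t)=O(t^q)$ as $t\to0$.
\end{lem}
\begin{proof}
On the orthant, $\gamma_{n-\alpha}*(u\gamma_\alpha)$ has the density
\[
U(x)=\E[u(x_1B_1,\dots,x_dB_d)]\prod_j\frac{x_j^{n-1}}{(n-1)!},
\]
where the $B_j$ are independent with laws Beta$(\alpha_j,n-\alpha_j)$. The function $V=D^{n-1}U$ is smooth, $V(0)=u(0)$ and $V=O(|x|^q)$. In the sense of distributions, $\pi:=D^n(\mathbf 1_{\R_+^d}U)=D(\mathbf 1_{\R_+^d}V)$. This is the sum, over $J\subset\{1,\dots,d\}$, of the measures with density $(\prod_{j\in J}\partial_j)V$ on the face spanned by the coordinates in $J$. The term $J=\emptyset$ is $u(0)\delta_0$, and each term has mass $O(t^{\max(q,|J|)})$ on $\Delta_t$. Finally, $\gamma_n*\pi=\gamma_{n-\alpha}*(u\gamma_\alpha)$, and $\gamma_{n-\alpha}$ can be cancelled.
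\end{proof}

In case (a), let $\gamma=\delta_0$ and $c=\tilde\mu(\{0\})/\mu(\{0\})$. In case (b), let $\gamma=\gamma_\alpha$ and $c=\tilde m(0)/m(0)$. Given pairs of $\mathsf F_0$ and $\mathsf G_0$, let $\varphi$ be one of $f$, $g$, $fg$, and let $\tilde\varphi$ be the corresponding function among $\tilde f$, $\tilde g$, $\tilde f\tilde g$. Define
\[
\nu=\tilde\mu-c\mu,\qquad \nu_\varphi=\tilde\varphi\tilde\mu-c\,\varphi\mu.
\]
Equation \eqref{eq:main} and a direct expansion give
\begin{align}
\nu_\varphi*\mu&=(\varphi\mu)*\nu,\label{eq:conv}\\
\tilde fg\,\nu&=\tilde f\,\nu_g+g\,\nu_f-\nu_{fg}.\label{eq:alg}
\end{align}
The second identity holds however $\tilde f$ is extended outside $\tilde\X$ and $g$ outside $\X$.

On $\Delta_r$, we have $\mu=\gamma*\pi_1$ and $\varphi\mu=\gamma*\pi_\varphi$, for finite measures carried by $\Delta_r$ with $\pi_1(\{0\})>0$ and $\pi_\varphi(\{0\})=0$. In case (a) these are the restrictions of $\mu$ and $\varphi\mu$. In case (b) they are given by Lemma~\ref{lem:division} with $u=m$ and $u=\varphi m$. Decrease $r$ so that $|\pi_1|(\Delta_r\setminus\{0\})<\pi_1(\{0\})$. A Neumann series then gives a finite measure $\omega$ with $\omega*\pi_1=\delta_0$. The measure $\kappa_\varphi=\omega*\pi_\varphi$ is finite, has no atom at $0$, and satisfies $\kappa_\varphi*\mu=\varphi\mu$ on $\Delta_r$.

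If $\sigma*\mu$ vanishes on $\Delta_t$, then so does $\sigma$. Indeed, $\omega*\mu=\gamma$ on $\Delta_r$. Thus, if $\sigma$ vanishes on $\Delta_b$, then $\sigma*\gamma$, and hence $\sigma$, vanishes on $\Delta_{\min(t,b+r)}$, and this can be iterated from $b=0$.

Now assume that $\nu$ vanishes on $\Delta_a$, $a\geq0$. By \eqref{eq:conv}, $(\nu_\varphi-\kappa_\varphi*\nu)*\mu=(\varphi\mu-\kappa_\varphi*\mu)*\nu$ vanishes on $\Delta_{a+r}$. So $\nu_\varphi=\kappa_\varphi*\nu$ on this set, and \eqref{eq:alg} becomes
\begin{equation}\label{eq:volterra}
\tilde fg\,\nu=\tilde f\,(\kappa_g*\nu)+g\,(\kappa_f*\nu)-\kappa_{fg}*\nu\qquad\text{on }\Delta_{a+r}.
\end{equation}

\subsection{Taylor expansions in case (b)}\label{app:taylor}
We show that $\alpha=\tilde\alpha$ and that $\tilde m-cm$ vanishes to infinite order at $0$. Let $(a)_q=a(a+1)\cdots(a+q-1)$ and $(\alpha)_\beta=\prod_j(\alpha_j)_{\beta_j}$. If $u$ has the Taylor series $\sum u_\beta x^\beta$ at $0$, define the formal series $\B_\alpha u=\sum u_\beta(\alpha)_\beta w^\beta$.

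Consider a finite measure equal to $u\gamma_\alpha$ near $0$, and let $w\in(0,\infty)^d$. As $\lambda\to\infty$, its Laplace transform at $(\lambda/w_1,\dots,\lambda/w_d)$ has the asymptotic expansion $\lambda^{-|\alpha|}w^\alpha(\B_\alpha u)(w/\lambda)$. Therefore \eqref{eq:main} gives
\begin{equation}\label{eq:formal}
\B_\alpha(\varphi m)\,\B_{\tilde\alpha}(\tilde m)=\B_{\tilde\alpha}(\tilde\varphi\tilde m)\,\B_\alpha(m).
\end{equation}
Take the pairs in \eqref{eq:orders}. Let $F,\tilde F$ be the homogeneous parts of degree $l$ of $f,\tilde f$, and $G,\tilde G$ those of degree $k$ of $g,\tilde g$. There are no terms of lower degree. The lowest terms of \eqref{eq:formal} are
\[
\B_\alpha F=\B_{\tilde\alpha}\tilde F,\qquad \B_\alpha G=\B_{\tilde\alpha}\tilde G,\qquad \B_\alpha(FG)=\B_{\tilde\alpha}(\tilde F\tilde G).
\]
By \eqref{eq:orders}, $\tilde F(e_j)>0$ and $G(e_j)>0$ for each vector $e_j$ of the canonical basis. Comparing the coefficients of $w_j^l$, $w_j^k$ and $w_j^{k+l}$ shows that the function
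\[
a\longmapsto\frac{(a)_{k+l}}{(a)_k(a)_l}=\prod_{i=0}^{l-1}\frac{a+k+i}{a+i}
\]
takes the same value at $\alpha_j$ and at $\tilde\alpha_j$. It is strictly decreasing, so $\alpha=\tilde\alpha$ and $F=\tilde F$. Write $\B=\B_\alpha$.

Suppose that the Taylor series of $\tilde m-cm$ is not null, and let $p$ be its lowest homogeneous part, which has degree at least $1$. For a homogeneous polynomial $H$, let $N_H=\B^{-1}(\B H\cdot\B p)$. By \eqref{eq:conv}, the densities of $\nu_f,\nu_g,\nu_{fg}$ with respect to $\gamma_\alpha$ have lowest parts $N_F,N_G,N_{FG}$. Hence \eqref{eq:alg} gives
\[
FG\,p=F\,N_G+G\,N_F-N_{FG}.
\]
Choose $j$ such that $p$ depends on $x_j$, and a monomial $p_\beta x^\beta$ of $p$ for which $b=\beta_j\geq1$ is maximal. By maximality, only this monomial and the powers of $x_j$ in $F$ and $G$ contribute to the coefficient of $x^\beta x_j^{k+l}$. Therefore
\[
F(e_j)\,G(e_j)\,p_\beta\left[1-\frac{(\alpha_j)_k}{(\alpha_j+b)_k}-\frac{(\alpha_j)_l}{(\alpha_j+b)_l}+\frac{(\alpha_j)_{k+l}}{(\alpha_j+b)_{k+l}}\right]=0.
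\]
The bracket equals $\E[(1-Z^k)(1-Z^l)]$, where $Z$ has the Beta$(\alpha_j,b)$ law. It is positive, which is a contradiction.

\subsection{Uniqueness near the corner}
Take the pairs in \eqref{eq:orders}, and extend $\tilde f$ by $|x|^l$ and $g$ by $|x|^k$. For small $\delta\in(0,r)$, let $\|\sigma\|_N=\int_{\Delta_\delta\setminus\{0\}}|x|^{-N}\rmd|\sigma|$. Note that $\nu(\{0\})=0$. Let $q=l$, $k$, $k+l$ for $\varphi=f$, $g$, $fg$ respectively, so that $\varphi=O(|x|^q)$. Use \eqref{eq:volterra} with $a=0$ and multiply it by $|x|^{-N-k-l}$. Since $|x+y|=|x|+|y|$ on the orthant,
\begin{equation}\label{eq:contraction}
\|\nu\|_N\leq C\sum_\varphi\|\kappa_\varphi*\nu\|_{N+q}\leq C\|\nu\|_N\sum_\varphi\theta_\varphi,\qquad
\theta_\varphi=\sup_{t>0}\,t^N\!\!\int_{\Delta_\delta}\frac{|\kappa_\varphi|(\rmd y)}{(t+|y|)^{N+q}},
\end{equation}
where $C$ depends neither on $N$ nor on $\delta$.

In case (a), take $N=0$. Then $\|\nu\|_0<\infty$ and
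\[
\theta_\varphi\leq|\omega|(\R_+^d)\int_{\Delta_\delta\setminus\{0\}}|y|^{-q}|\varphi(y)|\,\mu(\rmd y)\leq C'\mu(\Delta_\delta\setminus\{0\}),
\]
which tends to $0$ with $\delta$.

In case (b), $\|\nu\|_N<\infty$ for all $N$, by Appendix~\ref{app:taylor}. Lemma~\ref{lem:division} gives $|\kappa_\varphi|(\Delta_v)\leq C'v^q$ for all $v>0$, with $q\geq1$. Hence, for $N\geq1$,
\[
\theta_\varphi\leq\sup_{t>0}\,C'(N+q)\,t^N\int_0^\infty\frac{v^q\,\rmd v}{(t+v)^{N+q+1}}=\frac{C'q!}{(N)_q},
\]
which tends to $0$ as $N\to\infty$. In both cases, \eqref{eq:contraction} shows that $\nu$ vanishes on $\Delta_\delta$ for some $\delta>0$.

\subsection{Propagation}
Let $a>0$ be the supremum of the $t$ such that $\nu$ vanishes on $\Delta_t$, and suppose that $a<\infty$. The set $\Sigma=\{x\in\R_+^d:a\leq|x|\leq a+1\}$ is compact and does not contain $0$. By H2 and the injectivity of the Laplace transform, at each point of $\X\cap\Sigma$ some continuous function $g_s-g_s(0)$ is nonzero. By compactness, there are finitely many pairs $(g^j,\tilde g^j)\in\mathsf G_0$ with $\sum_j|g^j|\geq1$ on $\X\cap\Sigma$. Similarly, there are finitely many $(f^i,\tilde f^i)\in\mathsf F_0$ with $\sum_i|\tilde f^i|\geq1$ on $\tilde\X\cap\Sigma$. Take both families nonempty, and extend the $g^j$ by $1$ outside $\X$ and the $\tilde f^i$ by $1$ outside $\tilde\X$. These functions are bounded, and $\sum_{i,j}|\tilde f^ig^j|\geq1$ on $\Sigma$.

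Apply \eqref{eq:volterra} to each $(i,j)$ and add the total variations. Since $\nu$ vanishes on $\Delta_a$, for all $\delta<\min(r,1)$,
\[
|\nu|(\Delta_{a+\delta})\leq C\sum_\varphi|\kappa_\varphi|(\Delta_\delta)\;|\nu|(\Delta_{a+\delta}).
\]
The sum is finite and tends to $0$ with $\delta$, because no $\kappa_\varphi$ has an atom at $0$. Thus $\nu$ vanishes on some $\Delta_{a+\delta}$, contradicting the definition of $a$.

Therefore $\nu=0$, so that $c=1$ and $\mu=\tilde\mu$. Then \eqref{eq:laplace} gives $\Lambda=\tilde\Lambda$, and $R_K=R_{\tilde K}$. Finally, $\mu*P=\mu*\tilde P$ and the Fourier transform of $\mu$ is nonzero on a dense set, so that $P=\tilde P$. \qed

\section{Proof of Theorem~\ref{th:real}}\label{app:real}
In this section, $\Lambda(z_1,z_2,z_3)=\E\exp(\sum_iz_iX_i)$ and $L(z)=\Lambda(z,0,0)$. These functions are entire, so \eqref{eq:laplace} holds on $\C^3$. With the meromorphic function $h=\tilde L/L$, it reads
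\begin{equation}\label{eq:h}
\tilde\Lambda(z_1,z_2,z_3)=h(z_1)h(z_2)h(z_3)\,\Lambda(z_1,z_2,z_3).
\end{equation}
The first step is that of \cite{GLL20}. Let $z_0\in\C$. By H1, which follows from H4, there exists $z$ such that $h(z)\notin\{0,\infty\}$ and such that $\Lambda(z_0,z,0)\neq0$ or $\Lambda(z,z_0,0)\neq0$. Then \eqref{eq:h} shows that $h$ has no pole at $z_0$. By symmetry it has no zero. Thus $L$ and $\tilde L$ are entire functions of finite order with the same zeros and multiplicities. By Hadamard's factorization theorem, $h=e^S$ for a polynomial $S$, which may be chosen real with $S(0)=0$.

If $\deg S\leq1$, then \eqref{eq:h} shows that the chains are translates of each other. The conclusion for the noise follows, since the zeros of $L$ are isolated.

Suppose that $q=\deg S\geq2$. We may assume that, for some real $\theta$, some $c>0$ and all real $t$,
\begin{equation}\label{eq:decay}
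\Re S(\theta+it)\leq C-ct^2.
\end{equation}
If $q$ is even, take $\theta=0$ and exchange the chains if necessary, which changes the sign of $S$. If $q$ is odd, $\Re S(\theta+it)$ has degree at most $q-1$ in $t$, and its coefficient of $t^{q-1}$ is a nonconstant affine function of $\theta$, which can be made negative. By \eqref{eq:decay}, $t\mapsto h(\theta+it)$ is the Fourier transform of a nonzero Schwartz function $\tau$ which extends to an entire function.

For rational $t$, let $f^t(x)=\E[e^{itX_1}|X_2=x]$ and $g^t(x)=\E[e^{itX_3}|X_2=x]$. Let $\tilde f^t$ and $\tilde g^t$ be the same functions for the second chain, divided by $h(it)$. By \eqref{eq:h} and the Markov property, the measure $e^{\theta y}\tilde f^t(y)\tilde g^u(y)\tilde\mu(\rmd y)$ has the Lebesgue density
\[
y\longmapsto\int\tau(y-x)\,e^{\theta x}f^t(x)\,g^u(x)\,\mu(\rmd x).
\]
The choice $t=u=0$ shows that $\tilde\mu$ has an analytic density, so it is equivalent to the Lebesgue measure. Compare the densities for $(t,u)$ and for $(t,0)$. For almost every $y$ and all rational $t,u$,
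\[
\int\varphi_{y,u}(x)f^t(x)\,\mu(\rmd x)=0,\qquad\text{where}\quad\varphi_{y,u}(x)=\tau(y-x)\,e^{\theta x}\big(g^u(x)-\tilde g^u(y)\big).
\]
The function $\varphi_{y,u}$ is in $L^2(\mu)$, and the integral is $\E[\varphi_{y,u}(X_2)e^{itX_1}]$. Hence $\E[\varphi_{y,u}(X_2)|X_1]=0$.

Assume that $K$ satisfies the first alternative of H4. In the other case, exchange the roles of $f$ and $g$. Then $\varphi_{y,u}=0$ almost everywhere on $B$. By Fubini's theorem, there exists $x\in B$ such that $\tau(y-x)(g^u(x)-\tilde g^u(y))=0$ for almost every $y$ and all rational $u$. The zeros of $\tau$ are isolated, so every $\tilde g^u$ is almost everywhere constant. This means that two consecutive states of the second chain are independent. Every centered function then has null conditional expectations. As $\tilde\mu$ has no atom, this contradicts H4 for $\tilde K$. \qed

\section{Proof of Theorem~\ref{th:counter}}\label{app:counter}
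\subsection{The iteration}\label{app:iteration}
Write $\|\cdot\|$ for the supremum norm. In each setting, $\A$ is an algebra of real bounded continuous functions, not necessarily containing the constants. It is stable under multiplication by the functions $\cos(Nx_q)$, where $x_q$ is any coordinate. It also has the following property.
\begin{itemize}
\item[(F)] For all $c\in\A$ and $\eta>0$, there exist $a,b\in\A$ with $c=ab$, $\|b\|\leq\eta$ and $\|a\|\leq\|c\|/\eta$.
\end{itemize}
We use triples $(\mu,\tilde\mu,\Psi)$, made of two probability measures and a linear map $\Psi:\A\to\A$ such that
\begin{equation}\label{eq:transfer}
(a\mu)*\tilde\mu=(\Psi(a)\tilde\mu)*\mu\qquad\text{for all }a\in\A.
\end{equation}
Each setting comes with a class of such triples, called admissible, with the following property.
\begin{itemize}
\item[(S)] Given an admissible $(\mu,\tilde\mu,\Psi)$, a finite set $A\subset\A$ and $\delta>0$, there exist an admissible triple $(\tilde\mu,\mu^+,\Theta)$ and a coordinate $x_q$ such that $\|\Theta\Psi a-a\|\leq\delta$ for all $a\in A$, and $\|\Theta(a\cos(Nx_q))\|\to0$ as $N\to\infty$ for all $a\in\A$.
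\end{itemize}
The successive measures will be chosen to converge weakly, to limits which have a density and an exponential moment. These facts are checked in Appendices~\ref{app:gauss} to~\ref{app:half}.

Fix a countable set $\A_0\subset\A$ whose span is dense in $L^2$ of any absolutely continuous probability measure on the state space. Let $(p_n)$ be a sequence in which each element of $\A_0$ appears infinitely often at odd indices and infinitely often at even indices. Let $\eta_n=2^{-n}/(2n)$.

At the beginning of an odd step $n$, we are given an admissible $(\mu,\tilde\mu,\Psi)$ and functions $f_i,g_i\in\A$ for $1\leq i<n$. With $\tilde f_i=\Psi f_i$ and $\tilde g_i=\Psi g_i$, the errors
\[
c_{ij}=\Psi(f_ig_j)-\tilde f_i\tilde g_j
\]
satisfy $\|c_{ij}\|\leq\eta_n^2$ for $i,j<n$. Even steps are identical, with the two sides exchanged.

Set $f_n=g_n=p_n$, and define $\tilde f_n$, $\tilde g_n$ and $c_{ij}$ for $i,j\leq n$ by the same formulas. By (F), write $c_{ij}=a_{ij}b_{ij}$ with $\|a_{ij}\|\leq\eta_n$ if $i<n$, and $\|b_{ij}\|\leq\eta_n$ if $j<n$. Apply (S) to the set of all $f_i$, $g_j$ and $f_ig_j$. Choose distinct positive integers $n_{ij}$ and put
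\[
\tilde f_i^+=\tilde f_i+\sqrt2\sum_{j\leq n}a_{ij}\cos(n_{ij}Nx_q),\qquad
\tilde g_j^+=\tilde g_j+\sqrt2\sum_{i\leq n}b_{ij}\cos(n_{ij}Nx_q),
\]
as well as $f_i^+=\Theta\tilde f_i^+$ and $g_j^+=\Theta\tilde g_j^+$. The product $\tilde f_i^+\tilde g_j^+$ equals $\tilde f_i\tilde g_j+c_{ij}=\Psi(f_ig_j)$, plus finitely many terms $a\cos(pNx_q)$, where $a\in\A$ and the integer $p\geq1$ do not depend on $N$. Hence, uniformly as $N\to\infty$,
\[
f_i^+\to\Theta\Psi f_i,\qquad g_j^+\to\Theta\Psi g_j,\qquad\Theta(\tilde f_i^+\tilde g_j^+)\to\Theta\Psi(f_ig_j).
\]
Taking $\delta$ small and then $N$ large, we obtain, for all $i,j\leq n$,
\[
\|f_i^+-f_i\|\leq2^{-n},\qquad\|g_j^+-g_j\|\leq2^{-n},\qquad\|\Theta(\tilde f_i^+\tilde g_j^+)-f_i^+g_j^+\|\leq\eta_{n+1}^2.
\]
This is the input of step $n+1$, with the triple $(\tilde\mu,\mu^+,\Theta)$. Moreover, for $i<n$, $\tilde f_i$ and $\tilde g_i$ have moved by at most $\sqrt2\,n\eta_n\leq2^{-n}$.

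Each function therefore converges uniformly. From now on, $\mu$, $\tilde\mu$, $f_i$, $g_i$, $\tilde f_i$, $\tilde g_i$ denote the limits, and the four functions of index $0$ are equal to $1$. Passing to the limit in \eqref{eq:transfer} gives
\begin{equation}\label{eq:limit}
(f_ig_j\,\mu)*\tilde\mu=(\tilde f_i\tilde g_j\,\tilde\mu)*\mu\qquad\text{for all }i,j\geq0.
\end{equation}
For odd $n$, $f_n$ and $g_n$ are within $2^{1-n}$ of $p_n$, and for even $n$ so are $\tilde f_n$ and $\tilde g_n$. Thus the uniform closure of each of the four families contains $\A_0$, and each family spans a dense subspace of $L^2(\mu)$ or of $L^2(\tilde\mu)$.

\subsection{Construction of the kernels}\label{app:kernels}
By \eqref{eq:limit}, $\int f_i\,\rmd\mu=\int\tilde f_i\,\rmd\tilde\mu$, and likewise for $g_i$. The functions of index $i\geq1$ can thus be centered without affecting \eqref{eq:limit}. The characteristic functions of $\mu$ and $\tilde\mu$ are nonzero on a dense set. So \eqref{eq:limit} also shows that the $f_i$ in $L^2(\mu)$ and the $\tilde f_i$ in $L^2(\tilde\mu)$ satisfy the same linear relations, and likewise for the $g_i$. Extract bases and renumber, so that each of the four families is linearly independent.

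Let $M_n$ be the largest supremum norm of the four functions of index $n$. Choose $d_n>0$ such that $\|\sum_{i=1}^na_iu_i\|_{L^2}\geq d_n\max_i|a_i|$ for all scalars $a_i$ and each of the four families $(u_i)$. Set $\beta_n=2^{-n-1}M_n^{-2}\min(1,d_1,\dots,d_{n-1})$. Then
\begin{equation}\label{eq:free}
\sum_{i\geq1}\beta_ia_iu_i=0\ \text{ in }L^2\ \text{ and }\ |a_i|\leq CM_i\text{ for all }i\quad\Longrightarrow\quad a_i=0\text{ for all }i.
\end{equation}
Indeed, for $n\geq i$, we have $d_n\beta_i|a_i|\leq C\sum_{j>n}\beta_jM_j^2\leq C2^{-n-1}d_n$. Define
\[
K(x,\rmd y)=\Big(1+\sum_{n\geq1}\beta_ng_n(x)f_n(y)\Big)\mu(\rmd y),\qquad
\tilde K(x,\rmd y)=\Big(1+\sum_{n\geq1}\beta_n\tilde g_n(x)\tilde f_n(y)\Big)\tilde\mu(\rmd y).
\]
The densities are continuous with values in $[1/2,3/2]$, and $\mu$, $\tilde\mu$ are the unique stationary distributions.

If $K\varphi=0$ with $\varphi\in L^2(\mu)$, then $\int\varphi\,\rmd\mu=0$, and \eqref{eq:free} gives $\int f_n\varphi\,\rmd\mu=0$ for all $n$. Hence $\varphi=0$. The same argument applies to $K^*$, $\tilde K$ and $\tilde K^*$.

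With $\beta_0=1$ and $n_0=n_p=0$, the law of $(X_1,\dots,X_p)$ is
\[
\sum_{n_1,\dots,n_{p-1}\geq0}\beta_{n_1}\cdots\beta_{n_{p-1}}\bigotimes_{i=1}^p\big(f_{n_{i-1}}g_{n_i}\,\mu\big),
\]
and the series converges in total variation. By \eqref{eq:limit}, $\po_{K,P}=\po_{\tilde K,\tilde P}$ with $P=\tilde\mu$ and $\tilde P=\mu$.

\subsection{Setting (i)}\label{app:gauss}
Let $\A$ be the algebra of real trigonometric polynomials with frequencies in $\R^d$, and let $\A_0$ consist of the sines and cosines with rational frequencies. Property (F) holds with $b=\eta$. Let $\mu$ and $\tilde\mu$ be centered Gaussian, with covariances $\mathrm{diag}(2,1,1,\dots,1)$ and $\mathrm{diag}(1,2,1,\dots,1)$. Write $e_t(x)=e^{it^Tx}$. A comparison of Fourier transforms shows that \eqref{eq:transfer} holds with
\[
\Psi e_t=e^{t_1^2-t_2^2/4}\,e_{(2t_1,\,t_2/2,\,t_3,\dots,t_d)},\qquad\text{so that}\qquad
\Psi^{-1}e_t=e^{t_2^2-t_1^2/4}\,e_{(t_1/2,\,2t_2,\,t_3,\dots,t_d)}.
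\]
The admissible triples are $(\mu,\tilde\mu,\Psi)$ and $(\tilde\mu,\mu,\Psi^{-1})$. Property (S) holds with $\mu^+=\mu$ and $\Theta$ the inverse map, since $\Psi^{-1}$ damps oscillations in $x_1$ and $\Psi$ damps oscillations in $x_2$. The two measures never change, and they are not translates of each other.

\subsection{Setting (ii)}\label{app:order}
Let $\A$ be the algebra of real continuous functions on $\R$ which are $O(\exp(-|x|^{1+\eta}))$ for some $\eta>0$, and let $\A_0$ be a countable uniformly dense subset. Property (F) holds with $b=\eta(|c|/\|c\|)^{1/2}$ when $c\neq0$.

Let $m_j(x)=\exp(-(1+x^2)^{(1+1/j)/2})$ for $j\geq1$. The Laplace transform of each $m_j$ has finite order. Hence there are summable weights $w_j>0$ such that $m=\sum_jw_jm_j$ is a probability density whose Laplace transform is $O(e^{\psi(|u|)/2})$.

Call a family of signed measures $\tau$ \emph{tame} if there exist $C$ and an integer $k\geq1$ such that each member satisfies the two following conditions. First, $\int e^{\lambda u}|\tau|(\rmd u)\leq\exp(C(1+|\lambda|^k))$ for all real $\lambda$. Second, $\int e^{zu}\tau(\rmd u)=e^{S(z)}$ for a real polynomial $S$ of degree at most $k$, with coefficients bounded by $C$.

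Convolutions of tame families are tame. If $Q$ is a nonconstant even real polynomial with positive leading coefficient, a shift of contour shows that the function with Fourier transform $e^{-Q}$ is tame. Let $v_{q,\theta}$ be the function with Fourier transform $\exp(-\theta t^{2q})$. By scaling, the family $(v_{q,\theta})_{0<\theta\leq1}$ is tame for each $q$.

If $a\in\A$, the functions $|\tau|*|a|$ are bounded by a single element of $\A$ as $\tau$ ranges over a tame family. To see this, use a bound $|a(y)|\leq\exp(C(1+|\lambda|^\rho)-\lambda y)$ valid for all real $\lambda$, integrate it, and optimize in $\lambda$.

\begin{lem}\label{lem:positive}
Consider a tame family and $\eta>0$. Then $\tau*m(x)\geq\exp(-|x|^{1+\eta})$ for all $\tau$ in the family, as soon as $|x|$ is large enough.
\end{lem}
\begin{proof}
It suffices to show that $\tau*m_j(x)\geq m_j(x)^2$ for large $|x|$, uniformly in $\tau$ and in $j\geq20k$. Indeed, the finitely many other terms are bounded by an element of $\A$, and are negligible compared with $w_jm_j^2$ for a large fixed $j$.

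Write $m_j=e^{-\phi}$, $\lambda=\phi'(x)$, $A=|x|^{1/(20k)}$ and $R=|x|^{1/4}$, so that $|\lambda|\leq3A$. Then $m_j(x-u)=m_j(x)e^{\lambda u}E(u)$, where $E(u)=\exp(\phi(x)-\phi(x-u)-\lambda u)$. By convexity, $0<E\leq1$ on $\R$. On the complex disc $|u|\leq R$, we have $|\phi''(x-u)|\leq C|x|^{-19/20}$, and thus $|E|\leq2$ for large $|x|$. The Taylor coefficients of $E$ therefore satisfy $c_0=1$ and $|c_i|\leq2R^{-i}$. Treating $|u|\leq R/2$ and $|u|>R/2$ separately gives, for all real $u$ and all $M\geq1$,
\[
\Big|E(u)-\sum_{i<M}c_iu^i\Big|\leq5\,(2|u|/R)^M.
\]
Take $M=\lceil A^{k+1}\rceil$, so that $MA^k/R\to0$. Using $|u|^M\leq M^Me^{|u|}$,
\[
\frac{\tau*m_j(x)}{m_j(x)}=\sum_{i<M}c_i\,(e^S)^{(i)}(\lambda)+O\big((2M/R)^Me^{CA^k}\big).
\]
Cauchy's estimate on a circle of radius $A^{-k}$ bounds the term of index $i$ by $Ce^{S(\lambda)}(MA^k/R)^i$. The sum is thus $e^{S(\lambda)}(1+o(1))$. The remainder is $o(e^{S(\lambda)})$, since $S(\lambda)\geq-CA^k$ and $M/A^k\to\infty$. Finally, $A^k=o(|x|)$ and $\phi(x)\geq|x|$, so the ratio is at least $m_j(x)$.
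\end{proof}

A triple is admissible if $\mu=W*m$ and $\tilde\mu=\tilde W*m$ are everywhere positive, where $W$ and $\tilde W$ are finite convolution products of functions $v_{q,\theta_q}$ with distinct indices $q$, the largest index occurring in $\tilde W$. The quotient of the Fourier transforms of $\tilde W$ and $W$ is then the transform of a tame function $\tau$, with $\tau*\mu=\tilde\mu$. Put $\Psi a=(\tau*(a\mu))/\tilde\mu$. This map satisfies \eqref{eq:transfer}, and it sends $\A$ to $\A$ by Lemma~\ref{lem:positive}. Start with $W=\delta_0$ and the Gaussian density $\tilde W=v_{1,\theta_1}$.

To check (S), let $\mu^+=v_{q,\theta}*\mu$, where $q$ is the next index. As $\theta\to0$, $\mu^+\to\mu$ uniformly and in $L^1$, and Lemma~\ref{lem:positive} bounds $\mu^+$ from below near infinity, uniformly in $\theta$. So $\mu^+$ is positive for small $\theta$, and defines an admissible triple $(\tilde\mu,\mu^+,\Theta)$. We have $\Theta\Psi a=(v_{q,\theta}*(a\mu))/\mu^+$, which tends to $a$ locally uniformly as $\theta\to0$. For fixed $\theta$, $\Theta(a\cos(Nx))$ tends to $0$ locally uniformly, by the Riemann--Lebesgue lemma and equicontinuity. In both cases the convergence is uniform on $\R$, because the numerators are bounded by a single element of $\A$ and Lemma~\ref{lem:positive} applies to the denominators.

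Choose moreover $\theta_q$ so small that $\|\mu^+-\mu\|_{L^1}\leq2^{-q}$, and that $\theta_qu^{2q}\leq2^{-q-1}(1+\psi(|u|))$ for all $u$, the second condition being imposed for $q=1$ as well. The measures then converge in $L^1$. Their Laplace transforms are uniformly $O(e^{\psi(|u|)})$, and so are those of the limits by Fatou's lemma. Near $0$, the quotient of the two limiting characteristic functions is $\exp(-\theta_1t^2+O(t^4))$, so the limits are not translates of each other.

\subsection{Setting (iii)}\label{app:half}
Let $\A$ be the algebra of real continuous functions on $\R_+$ which vanish at $0$ and at infinity. The set $\A_0$ and property (F) are as in setting (ii). For a finite set $I\subset[2,\infty)$, let $\mu_I$ be the density of a sum of independent exponential variables with rates $1$ and $\lambda\in I$. The function $e^x\mu_I(x)$ is nondecreasing, and $\mu_I(x)\asymp\min(x,1)^{|I|}e^{-x}$.

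A triple is admissible if $\mu=\mu_I$ and $\tilde\mu=\mu_{\tilde I}$, where $I$ and $\tilde I$ are disjoint and $|\tilde I|=|I|+1$. By a partial fraction decomposition, $\tilde\mu=\tau*\mu$, where $\tau$ is a linear combination of the functions $e^{-\lambda x}\mathbf 1_{x\geq0}$, $\lambda\in\tilde I$. Put $\Psi a=(\tau*(a\mu))/\tilde\mu$, so that \eqref{eq:transfer} holds. Since $|\tau(x)|\leq Ce^{-2x}$, we have $|\tau|*\mu\leq C'\tilde\mu$, and $\Psi$ is bounded for the supremum norm.

If $a$ is smooth with compact support in $(0,\infty)$, then $\tau*(a\mu)$ vanishes near $0$ and is $O(e^{-2x})$, so that $\Psi a\in\A$. An integration by parts gives $\|\Psi(a\cos(Nx))\|=O(1/N)$. By density, for every $a\in\A$ and every admissible triple, $\Psi a\in\A$ and $\|\Psi(a\cos(Nx))\|\to0$.

Start with $I=\emptyset$ and $\tilde I=\{2\}$. To check (S), define $\mu^+$ by adding two new large rates to $I$, and let $\zeta$ be the density of the sum of the two new exponential variables. Then $\Theta\Psi a(x)$ is the mean of $a(x-t)$ under the density proportional to $\zeta(t)\mu(x-t)$ on $[0,x]$. Since $e^x\mu(x)$ is nondecreasing, this law is stochastically smaller than the law with density proportional to $\zeta(t)e^t$, which tends to $\delta_0$ as the two rates grow. As $a$ is uniformly continuous, $\Theta\Psi a\to a$ uniformly.

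Take the rates added at step $n$ larger than $2^n$. The two series of exponential variables then converge. The limit laws have a density, support $\R_+$ and an exponential moment. They are not translates of each other, because their Laplace transforms have different poles.

It remains to check H2. The kernels are continuous. If $K(x,\cdot)=K(x',\cdot)$, then \eqref{eq:free} gives $g_n(x)=g_n(x')$ for all the functions kept in Appendix~\ref{app:kernels}. The discarded functions are affine combinations of these on all of $\R_+$, by continuity and because the support is $\R_+$. Hence all the elements of $\A_0$ take the same value at $x$ and $x'$, and $x=x'$. The same argument applies to $K^*$, $\tilde K$ and $\tilde K^*$. \qed

\end{document}
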